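\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{The Exponent in the Removal Lemma for Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an oriented graph whose $h$ vertices can be split into two acyclic sets. Fox, Gishboliner, Shapira and Yuster proved that every large $n$-vertex tournament which is $\eps$-far from being $H$-free has at least $\eps^{d}n^h$ copies of $H$, where $d=2^{O(h^2)}$, and that no other $H$ admits a polynomial bound.

We determine the best possible $d$ up to a factor polynomial in $h$. It is $R(\lfloor h/2\rfloor)$, where $R(k)$ is the Ramsey number of the transitive tournament on $k$ vertices. In particular, the optimal exponent is $2^{\Theta(h)}$. The lower bound holds for almost every $2$-colorable tournament. For a random tournament with transitive classes of sizes $k$ and $h-k$, where $C\log h\le k\le 0.49h$, we determine the exponent up to an absolute constant: it is $\Theta(hR(k))$.
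\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The removal lemma, which goes back to Ruzsa and Szemer\'edi \cite{RS}, says that a graph which is far from being $H$-free has many copies of $H$. The general bounds in this lemma are very weak, and much work has gone into identifying the cases in which they are polynomial. Alon \cite{Alon} did this for graphs, and Alon and Shapira \cite{AS} for digraphs. We refer to \cite{GS} for a recent survey.

This paper concerns tournaments. Let $H$ be an oriented graph on $h$ vertices. A \emph{copy} of $H$ in a tournament $T$ is an injection $V(H)\to V(T)$ that takes edges to edges. An $n$-vertex tournament is \emph{$\eps$-far from being $H$-free} if it still contains $H$ after any reversal of fewer than $\eps n^2$ edges. The \emph{removal exponent} $d(H)$ is the infimum of those $d\ge0$ for which the following holds: for all sufficiently small $\eps>0$ and all $n\ge n_0(\eps)$, every $n$-vertex tournament which is $\eps$-far from being $H$-free contains at least $\eps^dn^h$ copies of $H$. We call $H$ \emph{$2$-colorable} if $V(H)$ is the union of two acyclic sets.

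Fox, Gishboliner, Shapira and Yuster \cite{FGSY} proved that $d(H)$ is finite if and only if $H$ is $2$-colorable. Let $d(h)$ be the maximum of $d(H)$ over all $2$-colorable oriented graphs on $h$ vertices. Their proof gives
\[
d(h)\le 2^{O(h^2)}.
\]
We are not aware of any later improvement, or of any superpolynomial lower bound on $d(h)$. In Alon's theorem for graphs, the exponent is at most quadratic in $h$ whenever it is finite, and one might expect the same for tournaments. We show that the true answer is exponential, and that it is given by a Ramsey number.

For an acyclic oriented graph $F$, let $R(F)$ be the least $N$ such that every tournament on $N$ vertices contains $F$. We write $R(k)$ when $F$ is the transitive tournament on $k$ vertices. The classical arguments of Stearns \cite{Stearns} and of Erd\H{o}s and Moser \cite{EM} give
\begin{equation}\label{eq:ramsey}
2^{(k-1)/2}\le R(k)\le 2^{k-1}\qquad\text{and}\qquad R(k+1)\le 2R(k).
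\end{equation}

\subsection{Our main results}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all sufficiently large $h$,
\[
h^{-C}R(\lfloor h/2\rfloor)\;\le\; d(h)\;\le\; h^{C}R(\lfloor h/2\rfloor).
\]
Moreover, the same two bounds hold for $d(H)$ for all but an $o(1)$-fraction of the $2$-colorable tournaments $H$ on $[h]$.
\end{theorem}

Thus $2^{h/4-O(\log h)}\le d(h)\le 2^{h/2+O(\log h)}$, and finding the exponential growth rate of $d(h)$ is equivalent to the Erd\H{o}s--Moser problem of finding that of $R(k)$.

Theorem \ref{thm:main} follows from two more precise statements. Two vertices of a tournament are \emph{twins} if every other vertex dominates both or neither of them.

\begin{theorem}\label{thm:upper}
Let $H$ be an oriented graph on $h$ vertices, let $V(H)=H_1\cup H_2$ be a partition into nonempty acyclic sets, and put $D=R(H[H_1])+4h^7$. Then $d(H)=O(h^{12}D)$. If $H$ is a tournament with no twins, then $d(H)\le 3hD$.
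\end{theorem}

For $k\le h/2$, let $\mathbf H(h,k)$ be the random tournament consisting of two transitive sets, of sizes $k$ and $h-k$, with the edges between them oriented independently and uniformly. ``With high probability'' means with probability tending to $1$ as $h\to\infty$, uniformly in $k$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$, and for every $\beta\in(0,1/2)$ there is $c_\beta>0$, with the following property. Fix $\beta$ and let $C\log h\le k\le h/2$. Then with high probability $H=\mathbf H(h,k)$ has no twins and satisfies
\begin{enumerate}
\item $\displaystyle d(H)\ge \Big(\frac{h-2k+1}{2h}\Big)^{C}\,hR(k)$;
\item $d(H)\ge c_\beta\, h\min\{R(k),\,2^{(1-\beta)k}\}$.
\end{enumerate}
\end{theorem}

Together, these theorems show that for $C\log h\le k\le 0.49h$, with high probability
\[
d(\mathbf H(h,k))=\Theta(hR(k)),
\]
with absolute implied constants. By Item 2, this would extend to all $C\log h\le k\le h/2$ if $R(k)\le(2-c)^k$ for some $c>0$. We do not prove such a constant-factor estimate unconditionally for $k$ near $h/2$. We also do not know whether the bound $O(hD)$ holds for every $H$ in Theorem \ref{thm:upper}.

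Let us describe the proofs. The argument of \cite{FGSY} finds a bipartite tournament, with sides of size $2^{O(h^2)}$, whose presence forces a copy of $H$. In other words, $H$-free tournaments have bounded VC-dimension (see also \cite{NSS}). It then applies the regularity lemma of Alon, Fischer and Newman \cite{AFN} twice. We keep the idea of forcing, and show that the VC-dimension is less than $D$. We can afford only one partition, since a second one would square the exponent. In its place we prove a lemma that duplicates the vertices of a subtournament one at a time. This is cheap because on \emph{transitive} sets the VC-dimension is only polynomial in $h$.

The lower bound uses a mechanism from OpenAI's counterexample to polynomial removal for ordered binary matrices \cite{OAI} (see also Wang \cite{Wang}). There, partial copies of the forbidden pattern, called anchors, impose local rules, and these rules propagate values down a random path in a tree. The tree in \cite{OAI} is binary and its depth tends to infinity, which gives a superpolynomial bound. That is impossible for a $2$-colorable $H$. Our tree has fixed depth and has degree of order $1/\eps$, so every level needs auxiliary vertices that compare digits. These vertices create large shattered sets, which threaten to produce many copies of $H$. We prevent this by arranging them along a tournament with no large transitive set. This allows a depth of about $R(k)$.

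\subsection{Organization}

Section \ref{sec:force} contains the forcing lemma. We prove Theorem \ref{thm:upper} in Section \ref{sec:upper}. In Section \ref{sec:lower} we prove Theorem \ref{thm:lower} and deduce Theorem \ref{thm:main}. Throughout, $\log$ is to base $2$.

\section{A Forcing Lemma}\label{sec:force}

We write $x\to y$, and say that $x$ \emph{dominates} $y$, if $(x,y)$ is an edge. We write $X\to Y$ if this holds for all $x\in X$ and $y\in Y$. The out-neighborhood of $x$ is $N^+(x)$. A sequence $x_1,\dots,x_r$ is \emph{transitive} if $x_i\to x_j$ whenever $i<j$.

Let $X,Y$ be disjoint vertex sets in a tournament $T$. The \emph{trace} of $y\in Y$ on $X$ is $N^+(y)\cap X$, and $Y$ \emph{shatters} $X$ if all $2^{|X|}$ traces occur. We call $X$ \emph{shattered} if $V(T)\setminus X$ shatters it. We use the Sauer--Shelah lemma in the following form.

\begin{claim}[\cite{Sauer,Shelah}]\label{cl:sauer}
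If the vertices of $Y$ have more than $(|X|+1)^r$ distinct traces on $X$, then $Y$ shatters an $r$-element subset of $X$.
\end{claim}

In this section and the next, $H,H_1,H_2,D$ are as in Theorem \ref{thm:upper}, and $D_0=4h^7$.

\begin{lemma}\label{lem:force}
If a tournament has a shattered set of size $D$, or a shattered transitive set of size $D_0$, then it contains $H$.
\end{lemma}

The difficulty is that we have no control over the edges among the shattering vertices. It is overcome by the next claim, whose proof uses the greedy embedding method of Erd\H{o}s and Hajnal \cite{EH}.

\begin{claim}\label{cl:cube}
Let $m\ge4s^6$. In every tournament with vertex set $[s]^m$ there are a transitive sequence $y_1,\dots,y_s$ and a coordinate $j\in[m]$ such that $y_i(j)=i$ for all $i$.
\end{claim}

\begin{proof}
We may assume that $s\ge2$. Put $\eta=1/(2s^2)$, and call $Y\subseteq[s]^m$ \emph{large} if $|Y|\ge\eta^{s^2}s^m$. A coordinate is \emph{balanced} for $Y$ if it takes each of its $s$ values on at least $|Y|/(2s)$ points of $Y$. By Pinsker's inequality, an unbalanced coordinate of a uniform point of $Y$ has entropy at most $\ln s-1/(2s^2)$. By subadditivity of entropy, a large set therefore has at most $2s^4\ln(2s^2)<4s^5$ unbalanced coordinates. Hence any $s$ large sets have a common balanced coordinate.

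Suppose the claim is false. We first show that every large $Y$ contains disjoint sets $A,B$, each of size at least $\eta^s|Y|$, such that every vertex of $A$ dominates fewer than $\eta|B|$ vertices of $B$. Take a coordinate $j$ balanced for $Y$, and let $Y_i=\{y\in Y:y(j)=i\}$. For $i=1,2,\dots$ in turn, look for $y_i\in Y_i$ dominating at least an $\eta$-fraction of every $Y_{i'}$ with $i'>i$, and replace each such $Y_{i'}$ by $Y_{i'}\cap N^+(y_i)$. By our assumption, this fails at some step $i<s$. At that point $Y_i,\dots,Y_s$ all have size at least $\eta^{i-1}|Y|/(2s)$. At least $|Y_i|/s$ vertices of $Y_i$ fail for the same $i'$. Let $A$ consist of these vertices, and let $B=Y_{i'}$.

Starting with $A_0=[s]^m$, find such a pair $A_i,B_i$ inside $A_{i-1}$, for $i=1,\dots,s$. All these sets are large, so some coordinate $j$ is balanced for all of $B_1,\dots,B_s$. Now choose $y_s,\dots,y_1$, in this order, with $y_i\in B_i$ and $y_i(j)=i$. When we come to $y_i$, the vertices already chosen lie in $A_i$, so together they dominate fewer than $s\eta|B_i|=|B_i|/(2s)$ vertices of $B_i$. We can thus choose $y_i$ to dominate all of them. This gives the required sequence, a contradiction.
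\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:force}]
Let $m=4h^6$, and list $H_2$ as $w_1,\dots,w_s$ so that all its edges point forward. In either case the shattered set $S$ contains $m$ disjoint copies $X_1,\dots,X_m$ of $H[H_1]$, which can be found greedily, and a set $X_0$ of $ms$ further vertices. For every $y\in[s]^m$ choose $v_y\notin S$ which, for each $j\in[m]$, has the edges to and from $X_j$ that are needed to play the role of $w_{y(j)}$. Since $2^{ms}\ge s^m$, we may give the vertices $v_y$ distinct traces on $X_0$, so that they are distinct. Apply Claim \ref{cl:cube} to the tournament they span. The resulting $v_{y_1},\dots,v_{y_s}$ and $X_j$ form a copy of $H$.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

We derive Theorem \ref{thm:upper} from two lemmas, which are proved afterwards. In this section the constants implied by $\Omega(\cdot)$ depend only on $h$, and $n$ is assumed to be large in terms of all other parameters.

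A \emph{blow-up} of a tournament $F$ is obtained by replacing each vertex $v$ by a nonempty transitive set $B_v$, with $B_u\to B_v$ whenever $u\to v$. If a subtournament of the blow-up has several vertices in one set $B_v$, then two consecutive ones are twins in it. Hence:
\begin{equation}\label{eq:twin}
\text{a copy of a tournament with no twins uses at most one vertex of each $B_v$.}
\end{equation}
Call $F$ a \emph{seed} if some blow-up of $F$ contains $H$. Every seed contains a seed on at most $h$ vertices.

\begin{lemma}\label{lem:sample}
Let $\eps$ be sufficiently small in terms of $h$, and let $T$ be an $n$-vertex tournament which is $\eps$-far from being $H$-free. Then $q=\lceil\eps^{-3D}\rceil$ independent uniform vertices of $T$ span a seed with probability at least $1/2$.
\end{lemma}

The second lemma replaces one vertex of a subtournament by $h$ duplicates. It is essential that the density of the remaining configuration drops only by a constant factor. Put $a=100h^9$ and $b=2a+(a+1)h$.

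\begin{lemma}\label{lem:clone}
Let $F$ be a tournament on $[r]$, where $1\le r\le h$, and let $W_1,\dots,W_r$ be vertex sets in an $n$-vertex tournament $T$. Let $E\subseteq W_1\times\dots\times W_r$ be the set of all copies of $F$ in this product, and write $E(x)=\{u\in V(T)^{r-1}:(x,u)\in E\}$. If $|E|\ge pn^r$, where $p>0$, then one of the following holds.
\begin{enumerate}
\item $T$ contains $\Omega(p^bn^h)$ copies of $H$.
\item There are $\Omega(p^bn^h)$ transitive sequences $x_1,\dots,x_h$ in $W_1$ with $\big|\bigcap_iE(x_i)\big|=\Omega(pn^{r-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $T$ be $\eps$-far from being $H$-free. By Lemma \ref{lem:sample} and a union bound, some seed $F$ on $r\le h$ vertices has at least $pn^r$ copies in $T$, where $p=\Omega(q^{-h})=\Omega(\eps^{3hD})$. If $H$ is a tournament with no twins, then $F\cong H$ by \eqref{eq:twin}, and so $d(H)\le3hD$.

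In general, apply Lemma \ref{lem:clone} with all $W_j=V(T)$. For each sequence in Item 2, the set $\bigcap_iE(x_i)$ consists of all copies of $F-1$ in $W_2'\times\dots\times W_r'$. Here $W_j'$ is the set of vertices in $W_j\setminus\{x_1,\dots,x_h\}$ that are joined to every $x_i$ as $j$ is joined to $1$ in $F$. So we can apply the lemma again, to $F-1$ with density $\Omega(p)$, and continue for $r$ rounds.

If Item 1 ever occurs, then $T$ has $\Omega(p^bn^h)$ copies of $H$. Otherwise we obtain $\Omega(p^{br}n^{hr})$ copies of the blow-up of $F$ with sets of size $h$. This blow-up contains $H$, and each copy of $H$ extends to at most $n^{hr-h}$ copies of it. In both cases $T$ has $\Omega(p^{bh}n^h)$ copies of $H$. Therefore $d(H)\le3bh^2D=O(h^{12}D)$.
\end{proof}

The proof of Lemma \ref{lem:sample} combines the usual clustering of vertices by their neighborhoods \cite{AFN,LS,FPS} with a random choice of representatives, as in \cite{AFKS}.

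\begin{proof}[Proof of Lemma \ref{lem:sample}]
In this proof $o(1)$ refers to $\eps\to0$. Put $\delta=\eps/40$ and $M=\lceil\eps^{-2D}\rceil$. Define the distance between vertices $u,v$ as $|N^+(u)\triangle N^+(v)|/n$.

Suppose first that no $M$ closed balls of radius $\delta$ cover $(1-\delta)n$ vertices. Expose the sample one vertex at a time, and keep a vertex if its distance from all those kept so far exceeds $\delta$. Stop when $M$ vertices have been kept. Each step succeeds with probability at least $\delta$, and $M/\delta=o(q)$. So with probability $1-o(1)$ we stop within $q/2$ steps, with a set $Y$ of size $M$. Let $X$ consist of the next $r=\lceil3\delta^{-1}\ln M\rceil=\eps^{-1-o(1)}$ sampled vertices. With probability at least $1-M^2e^{-\delta r}=1-o(1)$, the sets $N^+(y)\cap X$, $y\in Y$, are distinct. Then $Y\setminus X$ has at least $M-r>(r+1)^D$ traces on $X$. By Claim \ref{cl:sauer} and Lemma \ref{lem:force}, the sample contains $H$.

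Now suppose that such $M$ balls exist. Make them disjoint, and cut each into sets of size $n'=\lfloor\delta n/M\rfloor$ and a smaller remainder. We obtain disjoint sets $V_1,\dots,V_L$ of size $n'$ and diameter at most $2\delta$, where $L\le2M/\delta$, with at most $2\delta n$ vertices left over. The sample meets every $V_i$ with probability at least $1-Le^{-qn'/n}=1-o(1)$. Condition on this, and let $v_i$ be the first sampled vertex in $V_i$. The $v_i$ are independent and uniform in their sets. Let $T'$ be a blow-up of $T[\{v_1,\dots,v_L\}]$ with sets $V_1,\dots,V_L$, where the leftover vertices are added to the first set.

At most $3\delta n^2$ edges meet a leftover vertex or lie inside some $V_i$. To treat the other edges, take new independent uniform vertices $u_i\in V_i$. Let $\sigma_{ij}$ be the probability that an independent uniform vertex of $V_j$ is dominated by exactly one of $u_i,v_i$. The diameter bound gives $\sum_jn'\sigma_{ij}\le2\delta n$. For $i\ne j$, compare both $(u_i,u_j)$ and $(v_i,v_j)$ with the pair $(v_i,u_j)$. This shows that they are oriented differently with probability at most $\sigma_{ij}+\sigma_{ji}$. So the expected number of edges on which $T$ and $T'$ differ is at most
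\[
3\delta n^2+\sum_{i\ne j}(n')^2\sigma_{ij}\le5\delta n^2=\eps n^2/8 .
\]
By Markov's inequality, with probability at least $7/8$ they differ on fewer than $\eps n^2$ edges. Then $T'$ contains $H$, and the sample spans a seed.
\end{proof}

The next proof is a variant of the double sampling argument of Vapnik and Chervonenkis \cite{VC}.

\begin{proof}[Proof of Lemma \ref{lem:clone}]
Call a list of tuples from $V(T)^{r-1}$ \emph{aligned} if, in each coordinate, the set of entries is transitive. Apply \eqref{eq:ramsey} once for each coordinate, orienting pairs of equal entries arbitrarily. This gives $L=L(h)$ such that every list of $L$ tuples has an aligned sublist of length $2a$. Hence $2a$ independent samples from any distribution on tuples are aligned with probability at least $\kappa=1/\binom L{2a}$. Put
\[
\gamma=\frac{\kappa}{2(a+2)4^a},\qquad \theta=\gamma(p/2)^{a+1},\qquad \mu=\lceil pn^{r-1}/2\rceil .
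\]
The set $X=\{x\in W_1:|E(x)|\ge\mu\}$ has size at least $pn/2$. For each $x\in X$ fix $E'(x)\subseteq E(x)$ of size exactly $\mu$. Say that $x'\in X$ is \emph{close to} $x$ if $|E(x')\cap E'(x)|\ge\gamma\mu$.

Suppose that for some $x\in X$, the set $Y$ of vertices close to $x$ has size at least $\gamma\theta n$. For $u\in E'(x)$ let $Y_u=\{x'\in Y:u\in E(x')\}$. The average size of $Y_u$ is at least $\gamma|Y|$, so $|Y_u|\ge\gamma|Y|/2$ for at least $\gamma\mu/2$ tuples $u$. By \eqref{eq:ramsey} and averaging, each such $Y_u$ contains $\Omega(|Y|^h)$ transitive sequences of length $h$. A sequence lies in at most $\mu$ sets $Y_u$, so $\Omega(|Y|^h)$ transitive sequences lie in $\Omega(\mu)$ of these sets each. This gives Item 2.

Assume from now on that every $x\in X$ has fewer than $\gamma\theta n$ vertices close to it. Choose $x\in X$ uniformly, and then choose $u^1,\dots,u^{2a}\in E'(x)$ independently and uniformly. For every $a$-element set $I\subseteq[2a]$ let
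\[
X_I=\{x'\in X: u^i\in E'(x')\text{ for all }i\in I\},
\]
which contains $x$, and choose $x_I\in X_I$ uniformly and independently. Fix $I$. A given value of $(u^i)_{i\in I}$ has probability $|X_I|/(|X|\mu^a)$, so
\[
\Pr\big[|X_I|<\theta n\big]\le\frac{n^{a(r-1)}\,\theta n}{|X|\mu^a}\le\gamma .
\]
The probability that $|X_I|\ge\theta n$ and $x_I$ is close to $x$ is also at most $\gamma$. For $i\notin I$, the tuple $u^i$ is uniform in $E'(x)$ given $x$ and $x_I$. So if $x_I$ is not close to $x$, then $u^i\in E(x_I)$ with probability at most $\gamma$. Altogether, with probability at least $\kappa-4^a(a+2)\gamma=\kappa/2$, the list $u^1,\dots,u^{2a}$ is aligned and
\begin{equation}\label{eq:good}
|X_I|\ge\theta n\quad\text{and}\quad\{i:u^i\in E(x_I)\}=I\qquad\text{for every }I.
\end{equation}

Suppose this happens, and let $S$ be the set of all entries of the $u^i$. It is the union of at most $h$ transitive sets, each of size at most $2a$. For $x'\in W_1\setminus S$, the trace of $x'$ on $S$ determines which $u^i$ belong to $E(x')$. By \eqref{eq:good}, the $x_I$ are distinct, and those outside $S$ have distinct traces on $S$. Their number is at least
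\[
\binom{2a}a-2ah\ge2^{a-1}>(2a+1)^{D_0h},
\]
where we used $\log(2a+1)\le13h$. So they have more than $(2a+1)^{D_0}$ traces on one of the transitive sets. By Claim \ref{cl:sauer} and Lemma \ref{lem:force}, the set $S$ together with the $x_I$ contains a copy of $H$.

The list formed by the entries of the $u^i$ and the vertices $x_I$ has length bounded in terms of $h$. Hence there are $h$ fixed positions in this list such that, with probability $\Omega(1)$, these positions hold a copy of $H$ and all sets $X_I$ have size at least $\theta n$. We bound the contribution of one particular copy to this probability. Suppose that $g$ of the positions are entries of the $u^i$. There are $n^{2a(r-1)-g}$ values of $(u^1,\dots,u^{2a})$ consistent with the copy, and each has probability at most $\mu^{-2a}$. So the contribution is at most
\[
n^{2a(r-1)-g}\,\mu^{-2a}\,(\theta n)^{-(h-g)}\le(2/p)^{2a}\theta^{-h}n^{-h}.
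\]
Thus $T$ has $\Omega(p^{2a}\theta^hn^h)=\Omega(p^bn^h)$ copies of $H$, which is Item 1.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

In this section $H$ is a tournament partitioned into two transitive \emph{classes} $H_1,H_2$, with $|H_1|=k$, $|H_2|=s=h-k$ and $20\le k\le s$. We first state a deterministic criterion for $d(H)$ to be large. We then prove it, and finally verify it for a random $H$.

\subsection{Typical Tournaments}

\begin{definition}
$H$ is \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] For any three vertices in one class, each of the eight possible traces on them is realized by at least a tenth of the other class.
\item[(T2)] Every transitive set of at least $s-4$ vertices lies within one class.
\end{enumerate}
\end{definition}

Let $H$ be typical, and let $p_1,p_2,p_3$ be the first, third and fifth vertices in the transitive order of $H_1$. By (T1) we can fix $p_4\in H_2$ with $p_4\to p_1$ and $p_2,p_3\to p_4$. Put $P=\{p_1,p_2,p_3,p_4\}$. Thus $p_i\to p_j$ for all $i<j$, except that $p_4\to p_1$.

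\begin{claim}\label{cl:rigid}
A typical $H$ has no twins. If $H^*$ is obtained from $H$ by reversing some edges inside $P$, and $H^*\cong H$, then $H^*=H$.
\end{claim}

\begin{proof}
Two vertices of the same class are not twins, by (T1). If $u\in H_1$ had a twin in $H_2$, then $H_2\cup\{u\}$ would be transitive, contradicting (T2).

Let $\varphi:H\to H^*$ be an isomorphism. The set $Z=\varphi(H_2)$ is transitive in $H^*$. Suppose it meets both classes. Pick $z\in Z\setminus P$, and pick $w\in Z$ in the class not containing $z$. The set $(Z\setminus P)\cup\{w\}$ has at most one vertex in $P$, so it is transitive in $H$, contradicting (T2). Hence $\varphi$ preserves the classes or exchanges them. In either case $H_1$ is transitive in $H^*$. Reversing an edge among $p_1,p_2,p_3$ would create a cyclic triangle with the second or fourth vertex of $H_1$. So $H$ and $H^*$ induce the same order on each class.

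If $\varphi$ exchanges the classes, then it exchanges their second vertices. This is impossible, since the edge between these two vertices was not reversed. So $\varphi$ preserves the classes and their orders, and is the identity.
\end{proof}

Let $r_0$ be the absolute constant from Claim \ref{cl:simple} below.

\begin{definition}
A pair of integers $(t_1,t_2)$ with $1\le t_i\le|H_i|/20$ is \emph{rich} if, for all $X\subseteq H_1$ and $Y\subseteq H_2$ with $|X|=t_1$ and $|Y|=t_2$, the set $Y$ shatters an $r_0$-element subset of $X$.

Let $G$ be a tournament. A subtournament of $H$ \emph{folds} into $G$ if it has a map to $V(G)$ which is injective on each class and preserves the direction of every edge whose ends have distinct images. We say that $G$ \emph{repels} $H$ if, whenever $H-U$ folds into $G$, there is a rich pair $(t_1,t_2)$ with $|U\cap H_i|\ge3t_i$ for $i=1,2$.
\end{definition}

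\begin{proposition}\label{prop:criterion}
If $H$ is typical and is repelled by a tournament $G$ with $|G|\ge2h$ vertices, then $d(H)\ge h|G|/8$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:criterion}}

Put $K=\lfloor(|G|-h)/2\rfloor+1\ge|G|/4$. We first define a fixed tournament $J$, whose vertices we call \emph{labels}. They are of three kinds.

\medskip\noindent\textbf{Word labels.}
These are arranged in \emph{levels} $\Lambda_0,\dots,\Lambda_K$, where
\[
\Lambda_j=\{\omega_j^+,\omega_j^-\}\quad(j\le K-2),\qquad
\Lambda_{K-1}=\{y_v:v\in V(H)\},\qquad
\Lambda_K=\{z_v:v\in V(H)\}.
\]
The edges among them are as follows.
\begin{itemize}
\item $z_u\to z_v$ if $u\to v$ in $H$. The level $\Lambda_{K-1}$ is transitive, and $\omega_j^+\to\omega_j^-$.
\item $z_v\to y_v$, and $y_v\to z_u$ for all $u\ne v$.
\item $\Lambda_{j+1}\to\omega_j^+\to\Lambda_i$ and $\Lambda_i\to\omega_j^-\to\Lambda_{j+1}$ whenever $j+2\le i\le K$.
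\end{itemize}

\noindent\textbf{Digit labels.}
For every word label $\omega\notin\Lambda_K$ there is a digit label $\hat\omega$. We set $\omega\to\hat\omega$, and join $\hat\omega$ to every other word label in the same way as $\omega$. There are $2(K-1)+h\le|G|$ digit labels, and we let them span a subtournament of $G$.

\medskip\noindent\textbf{Anchor labels.}
Call an edge $e=(\pi,\pi')$ inside $\Lambda_1\cup\dots\cup\Lambda_K$ \emph{fragile} if its ends lie in different levels or both lie in $\Lambda_K$. Its \emph{level} $j$ is the smaller of the levels of its ends. By the rules above, there is $\omega\in\Lambda_{j-1}$ with $\pi\to\omega\to\pi'$. Fix such an $\omega$, and call
\[
(e_1,e_2,e_3,e_4)=(\pi,\omega,\hat\omega,\pi')
\]
the \emph{roles} of $e$. They form a transitive sequence, so reversing $e$ would turn $p_i\mapsto e_i$ into a copy of $H[P]$. For each fragile $e$ add a set $\Gamma_e$ of $h-4$ anchor labels. It spans a copy of $H-P$, and is joined to each $e_i$ as $H-P$ is joined to $p_i$. It dominates all other word and digit labels. Finally, order the fragile edges arbitrarily, and set $\Gamma_e\to\Gamma_f$ if $e$ precedes $f$. This completes the definition of $J$.

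\medskip
Each label $\pi$ has a \emph{window} $I(\pi)\subseteq[K]$. For $\omega\in\Lambda_j$ put $I(\omega)=[j]$ and, if $j<K$, put $I(\hat\omega)=\{j+1\}$. Anchor labels have empty windows. For an integer $N\ge2$, let $T_N$ be the following tournament. Its vertices are the pairs $(\pi,x)$ with $\pi\in V(J)$ and $x\in[N]^{I(\pi)}$. The edge between distinct vertices $(\pi,x)$ and $(\pi',x')$ is defined by two rules.
\begin{enumerate}
\item If $\pi,\pi'$ are distinct digit labels, or if $x,x'$ agree on $I(\pi)\cap I(\pi')$, then it is directed like the edge between $\pi$ and $\pi'$ in $J$.
\item Otherwise it leaves the vertex whose restriction to $I(\pi)\cap I(\pi')$ is lexicographically smaller.
\end{enumerate}
We speak of word, digit and anchor vertices, and identify an anchor vertex with its label.

\begin{claim}\label{cl:sound}
For no fragile edge $e$ does $T_N$ contain a copy of $H[P]$ in which each $p_i$ has label $e_i$.
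\end{claim}

\begin{proof}
Let $e$ have level $j$, and let $(\pi,x),(\omega,w),(\hat\omega,a),(\pi',x')$ be such a copy. The path $p_1\to p_2\to p_4$ gives $x|_{[j-1]}\le w\le x'|_{[j-1]}$ in the lexicographic order. The path $p_1\to p_3\to p_4$ gives $x_j\le a\le x'_j$. Hence $x|_{[j]}\le x'|_{[j]}$. As $\pi\to\pi'$ in $J$, it follows that $(\pi,x)\to(\pi',x')$, whereas $p_4\to p_1$.
\end{proof}

Partition the non-digit vertices of $T_N$ into \emph{blocks}. The \emph{anchor blocks} are the sets $\Gamma_e$. The \emph{leaf blocks} are the sets $Z_x=\{(z_v,x):v\in V(H)\}$ for $x\in[N]^K$. Each remaining word vertex is a block by itself.

\begin{claim}\label{cl:simple}
There is an absolute constant $r_0$ such that $Y$ does not shatter $X$ in $T_N$ whenever $|X|=r_0$ and one of the following holds.
\begin{enumerate}
\item[(a)] Neither $X$ nor $Y$ contains a digit vertex, and no block meets both.
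\item[(b)] One of $X,Y$ lies in a block, and the other is disjoint from that block.
\end{enumerate}
\end{claim}

\begin{proof}
Let $|X|=r$. It suffices to show that $Y$ has $O(r^5)$ traces on $X$, with an absolute implied constant.

Assume (a), and consider first a vertex of $Y$ in an anchor block $\Gamma_e$. Its trace on the anchor vertices of $X$ depends only on the position of $e$ in our order, so there are at most $r+1$ possibilities. The word vertices it fails to dominate are exactly those with a label in some set of size at most four. So the anchor vertices of $Y$ have at most $(r+1)^5$ traces.

Next consider a word vertex $(\pi,x)\in Y$. Its trace is determined by the outcomes of the comparisons of $x$ with the strings occurring in $X$, together with the edges of $J$ between $\pi$ and the labels occurring in $X$. Edges inside $\Lambda_K$ may be ignored here, because they are used only within a leaf block.

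To count the outcomes, represent a string by the interval of its extensions in the lexicographic order on $[N]^K$. A comparison records whether one interval precedes, meets or follows another. All outcomes are thus determined by the positions of two endpoints among at most $2r$ fixed endpoints, giving $O(r^2)$ possibilities.

To count the patterns of edges of $J$, set aside three kinds of word labels: those occurring in $X$, the roles of any $e$ such that $\Gamma_e$ meets $X$, and both of $y_v,z_v$ whenever one of them occurs in $X$. These are $O(r)$ labels. Every remaining $\pi$ is dominated by all anchors in $X$. The remaining labels of $\Lambda_K$ all have the same pattern. Those of $\Lambda_{K-1}$ have at most $r+1$ patterns, according to their position in the transitive order of that level. The pattern of a remaining $\omega_j^\pm$ is determined by its sign and by the differences between $j$ and the levels occurring in $X$, truncated to $[-2,2]$. So there are $O(r)$ patterns in all, and the word vertices of $Y$ have $O(r^3)$ traces.

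Now assume (b). The case of a singleton block is trivial. A vertex outside $\Gamma_e$ dominates $\Gamma_e$, is dominated by $\Gamma_e$, or has one of the four roles of $e$ as its label. So there are at most $6$ traces if $X\subseteq\Gamma_e$, and at most $16$ if $Y\subseteq\Gamma_e$. In $J$, every label outside $\Lambda_K$ is joined in the same direction to all but at most two labels of $\Lambda_K$. Hence every vertex outside $Z_x$ is joined in the same direction to all but at most two vertices of $Z_x$. So there are at most $2(r+1)^2$ traces if $X\subseteq Z_x$, and at most $2r+1$ if $Y\subseteq Z_x$.
\end{proof}

\begin{claim}\label{cl:locate}
Every copy of $H$ in $T_N$ has at least $0.95h$ vertices in a single leaf block.
\end{claim}

\begin{proof}
Identify $H$ with the copy, and let $U$ be its set of non-digit vertices. If $a<a'$, then $(\hat\omega,a)\to(\hat\omega,a')$, and any vertex dominating $(\hat\omega,a)$ also dominates $(\hat\omega,a')$. So two vertices with the same digit label lie in no cyclic triangle. By (T1), any two vertices in the same class of $H$ do lie in one. Sending each vertex to its label therefore folds $H-U$ into $G$. Since $G$ repels $H$, there is a rich pair $(t_1,t_2)$ with $|U\cap H_i|\ge3t_i$ for $i=1,2$.

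Call a set $S$ \emph{$i$-heavy} if $|S\cap H_i|\ge t_i$. Suppose that no block is $1$-heavy or $2$-heavy. Add blocks one at a time until their union $S$ first becomes $1$-heavy or $2$-heavy. Then $|S\cap H_i|<2t_i$ for both $i$, so $U\setminus S$ is both $1$-heavy and $2$-heavy. We can thus choose $t_1$ vertices of $H_1$ in one of $S,U\setminus S$, and $t_2$ vertices of $H_2$ in the other. Richness now contradicts Claim \ref{cl:simple}(a).

So some block $Q$ is $i$-heavy for some $i$. By richness and Claim \ref{cl:simple}(b), the complement of $Q$ is not $(3-i)$-heavy. Then $Q$ is $(3-i)$-heavy, and by the same argument its complement is not $i$-heavy. Hence $Q$ contains more than $95\%$ of each class. In particular $Q$ is not a singleton, and it remains to rule out that $Q=\Gamma_e$ for some $e$.

Suppose that $Q=\Gamma_e$, and let $W=V(H)\setminus Q$. Then $|W|\ge4$. By (T1), any three vertices of one class are shattered by the vertices of the other class lying in $Q$. So each vertex of $W$ has both an in-neighbor and an out-neighbor in $Q$, and its label must be a role of $e$. Two vertices of $W$ with the same label have the same trace on $Q$, so they cannot be in the same class. In particular $|W\cap H_2|\le4$. If $u\in W\cap H_1$ and $v\in W\cap H_2$ had the same label, then $(Q\cap H_2)\cup\{u\}$ would be transitive, just as $(Q\cap H_2)\cup\{v\}$ is. This contradicts (T2).

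It follows that the copy consists of all of $\Gamma_e$ and one vertex with each of the labels $e_1,\dots,e_4$. Map $\Gamma_e$ back to $H-P$, and map the vertex with label $e_i$ to $p_i$. This is an isomorphism from our copy to a tournament $H^*$ that differs from $H$ only inside $P$. By Claim \ref{cl:rigid} we have $H^*=H$, which contradicts Claim \ref{cl:sound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Let $n$ be any multiple of $|J|N^K$. Let $T$ be the blow-up of $T_N$ in which $(\pi,x)$ is replaced by a set $B(\pi,x)$ of size $n/(|J|N^{|I(\pi)|})$. Then $T$ has $n$ vertices.

We first count copies of $H$. Since $H$ has no twins, \eqref{eq:twin} shows that every copy in $T$ projects to a copy in $T_N$. There are $N^K$ leaf blocks, and the blow-up of each has at most $n/N^K$ vertices. By Claim \ref{cl:locate}, the number of copies of $H$ in $T$ is at most
\begin{equation}\label{eq:count}
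N^K\cdot2^h\cdot N^{-0.95hK}n^h\le2^hN^{-hK/2}n^h .
\end{equation}

We next show that $T$ is $\eps$-far from being $H$-free for $\eps=1/(N|J|^2)$. Let $T'$ be obtained from $T$ by reversing fewer than $\eps n^2$ edges. Choose $x\in[N]^K$ uniformly, and then choose a uniform vertex of $B(\pi,x|_{I(\pi)})$ for each label $\pi$, independently. In $T$, the chosen vertices span a copy of $J$. Two given vertices with distinct labels $\pi,\pi'$ are both chosen with probability at most
\[
N^{-|I(\pi)\cup I(\pi')|}\cdot\frac{|J|^2N^{|I(\pi)|+|I(\pi')|}}{n^2}=\frac{|J|^2N^{|I(\pi)\cap I(\pi')|}}{n^2}.
\]
This is at most $1/(\eps n^2)$ if one of the labels is an anchor label, is a digit label, or lies in $\Lambda_0$. By a union bound, we can fix a choice in which no chosen edge of this kind has been reversed. Identify the chosen vertices with their labels.

If no fragile edge has been reversed, then $\Lambda_K$ spans a copy of $H$ in $T'$. Otherwise, let $e$ be a reversed fragile edge of least level $j$, with roles $\pi,\omega,\hat\omega,\pi'$. The edges $(\pi,\omega)$ and $(\omega,\pi')$ either meet $\Lambda_0$ or are fragile of level $j-1$, so they have not been reversed. Thus $e$ is the only reversed edge inside $\Gamma_e\cup\{\pi,\omega,\hat\omega,\pi'\}$, and this set spans a copy of $H$ in $T'$. So $T'$ contains $H$ in both cases.

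Since $J$ does not depend on $N$, the bound \eqref{eq:count} equals $\eps^{hK/2}n^h$ times a constant independent of $N$ and $n$. Letting $N\to\infty$, with $n$ arbitrarily large for each $N$, gives $d(H)\ge hK/2\ge h|G|/8$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:lower} and \ref{thm:main}}

\begin{lemma}\label{lem:random}
There is an absolute constant $C_0$ such that the following hold for $H=\mathbf H(h,k)$, where $C_0\log h\le k\le h/2$.
\begin{enumerate}
\item $H$ is typical with high probability.
\item Let $1\le t_i\le|H_i|/20$ for $i=1,2$, and put $t=\min(t_1,t_2)$ and $m=\max(t_1,t_2)$. If $t\ge C_0\log(h/m)$, then $(t_1,t_2)$ is rich with probability at least $1-1/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Chernoff bound, (T1) fails with probability at most $8h^3e^{-ck}=o(1)$, where $c>0$ is absolute. If (T2) fails, then some transitive set of exactly $s-4$ vertices meets both classes. Let $a\ge1$ be the size of the smaller of its two intersections with the classes. The set omits at most $a+4$ vertices of the other class, so there are at most $2h^{2a+4}$ choices for it. Its two parts can be interleaved in at most $h^a$ ways, and each interleaving prescribes $a(s-4-a)\ge a(s-4)/2$ random edges. Hence (T2) fails with probability at most $\sum_{a\ge1}2h^{3a+4}2^{-a(s-4)/2}=o(1)$.

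For Item 2, note that $h/m\ge20$, so $t\ge2^{r_0}$ if $C_0$ is large. Fix $X\subseteq H_1$ and $Y\subseteq H_2$ of sizes $t_1,t_2$. Take $\lfloor t_1/r_0\rfloor$ disjoint $r_0$-subsets of $X$, and $\lfloor t_2/2^{r_0}\rfloor$ disjoint $2^{r_0}$-subsets of $Y$. Each of the latter shatters each of the former with probability at least $2^{-r_02^{r_0}}$, and these events are independent. So all of them fail with probability at most $e^{-c'tm}$, where $c'>0$ is absolute. Since $\binom hm\le(h/m)^{2m}$, this is at most $\binom hm^{-3}$ for large $C_0$. There are at most $\binom hm^2$ choices of $X,Y$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $C$ be large in terms of $C_0$. With high probability $H$ is typical, and then it has no twins by Claim \ref{cl:rigid}.

For Item 1, put
\[
\lambda=\frac{2h}{s-k+1}\ge2,\qquad t=\lceil C_0\log(10\lambda)\rceil,\qquad m=t+\Big\lfloor\frac{s-k}{20}\Big\rfloor .
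\]
Then $t\le k/20$, $m\le s/20$ and $h/m\le10\lambda$. So $(t,m)$ is rich with high probability. Let $G$ be a tournament on $R(k-3t)-1$ vertices with no transitive set of size $k-3t$. By \eqref{eq:ramsey}, we have $|G|\ge2^{-3t-1}R(k)\ge2h$. If $H-U$ folds into $G$, then $|H_i\setminus U|<k-3t$ for both $i$. Hence $|U\cap H_1|\ge3t$ and $|U\cap H_2|\ge s-k+3t\ge3m$. So $G$ repels $H$, and Proposition \ref{prop:criterion} gives
\[
d(H)\ge2^{-3t-4}hR(k)\ge\lambda^{-C}hR(k).
\]

Item 2 follows from Item 1 when $k\le h/3$, so assume that $k>h/3$. This time put $m=\lfloor\beta^2k/20\rfloor$ and $t=\lceil C_0\log(h/m)\rceil$. Then $t$ is bounded in terms of $\beta$, and with high probability both $(t,m)$ and $(m,t)$ are rich. Fix, independently of $H$, a tournament $G$ with no transitive set of size $k-3t$ and with
\[
|G|=\min\{R(k-3t)-1,\ \lfloor2^{(1-\beta)k}\rfloor\}.
\]
By \eqref{eq:ramsey} and Proposition \ref{prop:criterion}, it suffices to show that $G$ repels $H$ with high probability.

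As before, if $H-U$ folds into $G$, then $|U\cap H_i|\ge3t$ for both $i$. If also $|U\cap H_i|\ge3m$ for some $i$, then one of our two rich pairs is as required. So it is enough to show that, with high probability, no subtournament of $H$ with $k'=k-3m$ vertices in each class folds into $G$.

The common out-neighborhood of a transitive sequence of length $i<k$ in $G$ has no transitive set of size $k-i$, and hence has fewer than $2^{k-i}$ vertices. So $G$ has at most $2^L$ transitive sequences of length $k'$, where
\[
L=\sum_{i=0}^{k-1}\min\{k-i,\,(1-\beta)k\}\le(1-\beta^2)k^2/2+k .
\]
A folding is specified by a vertex set of $H$ and two such sequences, and it prescribes at least $(k')^2-k'$ random edges. Since $(k')^2\ge(1-0.3\beta^2)k^2$, the probability that a folding exists is at most
\[
2^{h+2L-(k')^2+k'}\le2^{-0.7\beta^2k^2+O(k)}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
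The upper bound is Theorem \ref{thm:upper}, with $H_1$ the smaller class. The lower bound on $d(h)$ is Item 1 of Theorem \ref{thm:lower}, with $k=\lfloor h/2\rfloor$.

For the last assertion, let a \emph{description} consist of an ordering of $[h]$, an integer $0\le k\le h/2$, and an orientation of the pairs between the first $k$ and the last $h-k$ vertices. Directing all other pairs forward gives a $2$-colorable tournament, and every $2$-colorable tournament on $[h]$ arises in this way. There are $h!\,2^{k(h-k)}$ descriptions for each $k$. Let $S$ be their total number.

All but $o(S)$ descriptions have $k\ge\lfloor h/2\rfloor-\log h$, in which case $R(k)\ge R(\lfloor h/2\rfloor)/h$ by \eqref{eq:ramsey}. By Theorem \ref{thm:lower}, only $o(S)$ descriptions, and hence only $o(S)$ tournaments, violate the required lower bound, provided that the constant in Theorem \ref{thm:main} is large enough. On the other hand, $\Omega(S)$ descriptions have $k=\lfloor h/2\rfloor$ and are typical, and by (T2) at most two of these give the same tournament. So there are $\Omega(S)$ $2$-colorable tournaments on $[h]$, and the assertion follows.
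\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Testing subgraphs in large graphs, \emph{Random Structures Algorithms} 21 (2002), 359--370.

\bibitem{AFKS} N. Alon, E. Fischer, M. Krivelevich and M. Szegedy, Efficient testing of large graphs, \emph{Combinatorica} 20 (2000), 451--476.

\bibitem{AFN} N. Alon, E. Fischer and I. Newman, Efficient testing of bipartite graphs for forbidden induced subgraphs, \emph{SIAM J. Comput.} 37 (2007), 959--976.

\bibitem{AS} N. Alon and A. Shapira, Testing subgraphs in directed graphs, \emph{J. Comput. System Sci.} 69 (2004), 354--382.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, Ramsey-type theorems, \emph{Discrete Appl. Math.} 25 (1989), 37--52.

\bibitem{EM} P. Erd\H{o}s and L. Moser, On the representation of directed graphs as unions of orderings, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 9 (1964), 125--132.

\bibitem{FGSY} J. Fox, L. Gishboliner, A. Shapira and R. Yuster, The removal lemma for tournaments, \emph{J. Combin. Theory Ser. B} 136 (2019), 110--134; arXiv:1710.05317.

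\bibitem{FPS} J. Fox, J. Pach and A. Suk, Erd\H{o}s--Hajnal conjecture for graphs with bounded VC-dimension, \emph{Discrete Comput. Geom.} 61 (2019), 809--829.

\bibitem{GS} L. Gishboliner and A. Shapira, Polynomial property testing, \emph{Computer Science Review} 58 (2025), 100806.

\bibitem{LS} L. Lov\'asz and B. Szegedy, Regularity partitions and the topology of graphons, in \emph{An Irregular Mind}, Bolyai Soc. Math. Stud. 21 (2010), 415--446.

\bibitem{NSS} T. Nguyen, A. Scott and P. Seymour, Induced subgraph density. VI. Bounded VC-dimension, arXiv:2312.15572.

\bibitem{OAI} OpenAI, Polynomial removal fails for ordered binary matrices, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J. Bolyai 18 (1978), 939--945.

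\bibitem{Sauer} N. Sauer, On the density of families of sets, \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{Shelah} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.} 41 (1972), 247--261.

\bibitem{Stearns} R. Stearns, The voting problem, \emph{Amer. Math. Monthly} 66 (1959), 761--763.

\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, \emph{Theory Probab. Appl.} 16 (1971), 264--280.

\bibitem{Wang} Z. Wang, A four-by-four obstruction to polynomial removal for ordered binary matrices, arXiv:2610.15370.

\end{thebibliography}

\end{document}
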